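\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Equivariant Cobordism and Regular Semisimple Elements]
{Equivariant Algebraic Cobordism and Regular Semisimple Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs that equivariant algebraic cobordism is well
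defined and that, for a split reductive group, it is rationally the
ring of Weyl group invariants in the theory for a maximal torus.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{HML} Heller and Malag\'on-L\'opez extend the algebraic
cobordism $\Omega_*$ of Levine-Morel \cite{LM} to schemes acted on by a
linear algebraic group $G$ in characteristic zero. Like Totaro
\cite{Tot} and Edidin-Graham \cite{EG} for Chow groups, they replace
the Borel construction by schemes $X\times^G U_i$, with $U_i$ open in a
representation, and they put
\[
  \Omega^G_*(X)=\varprojlim_i \Omega_*(X\times^G U_i).
\]
They prove that this limit is independent of the $U_i$
\cite[Theorem 16]{HML}, and that it can be computed on a maximal torus
\cite[Theorem 33]{HML}. The second theorem concerns a connected
reductive group $G$ with split maximal torus $T$ and Weyl group $W$. It
says that for smooth $X$ the restriction
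\[
  \res_{G,T}:\Omega^*_G(X)\longrightarrow \Omega^*_T(X)^W
\]
is an isomorphism with rational coefficients, and is injective with
integral coefficients if $G$ is special. In this paper we derive both
theorems directly from the basic properties of ordinary cobordism
listed in Section \ref{prelim}.

The construction is treated in Section \ref{EAC}. Independence of
choices, Theorem \ref{welldef}, comes down to the vanishing of
$\Omega_n$ for $n<0$. This replaces the use of Jouanolou's trick and
generic sections in \cite{HML}.

Our main concern is the reduction to a torus, Theorem \ref{main} of
Section \ref{torus}. The regular semisimple elements form an open
subset of the Lie algebra of $G$, and this subset has a Galois covering
with group $W$ on which the structure group reduces to $T$. We push a
$T$-equivariant class $x$ down the covering and extend the result to
the whole Lie algebra. By homotopy invariance this is a $G$-equivariant
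class, and its restriction to $T$ is $\sum_w w^*x$. That proves
surjectivity. Both injectivity statements follow from a multisection of
the flag bundle. The argument only needs $|W|$ to be inverted, and it
extends to singular $X$ (Remark \ref{singular}).

The proof in \cite{HML} rests on a Leray-Hirsch theorem for isotrivial
fibrations, an induction on dimension, and a computation of
$\Omega^*(G/B)^W_\Q$ by way of Chow groups and the singular cohomology
of the complex flag variety. Krishna \cite{Kri} proves the rational
statement, for singular schemes as well, using the motivic theory
$MGL$. Joshua-Pelaez \cite{JP} obtain results of this kind for motivic
theories from a double coset formula for the Becker-Gottlieb transfer.
Our proof needs none of these tools, nor the corresponding theorem for
Chow groups \cite{EG}. In fact nothing is computed about the cobordism
or cohomology of $G/B$.

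Several ideas are borrowed. The open set of matrices with distinct
eigenvalues, together with the localization sequence, is used by
Vezzosi \cite{Vez} and Vistoli \cite{Vis} to study the Chow ring of
$B\mathrm{PGL}_p$; this is the closest precedent we know for our proof
of surjectivity. In topology the sums $\sum_w w^*x$ are produced by the
transfer formula of Brumfiel-Madsen \cite{BM}. Splitting the pull-back
to a flag bundle by a push-forward is a standard device, going back to
Grothendieck \cite{Gro}; for cobordism see Preygel \cite[\S 3]{Pre}.
Lemma \ref{open} is extracted from the work of Deshpande \cite{Des} and
Krishna \cite[\S 3]{Kri} on the (co)niveau filtration, and Theorem
\ref{welldef} follows from it by Bogomolov's double fibration argument,
as in \cite{Tot,HML}.

\vspace{.2cm}
{\bf Notation and Conventions.}
The base field $k$ has characteristic zero, and all schemes are
quasi-projective over $k$. As in \cite{HML}, a $G$-scheme is required
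to admit a $G$-linearized ample line bundle. For a subring
$R\subseteq\Q$ we put $\Omega_*(Y)_R=\Omega_*(Y)\otimes R$. For the
equivariant groups the tensor product is taken before the limit.

\section{Preliminaries}\label{prelim}

\subsection{Algebraic Cobordism}

\subsubsection{}

Algebraic cobordism is an oriented Borel-Moore homology theory
\cite[\S 7.1]{LM}. It has functorial push-forwards for projective
morphisms, functorial pull-backs for l.c.i.\ morphisms, and external
products compatible with both. These maps are linear over
$\LL=\Omega_*(k)$, and $\Omega_n(Y)=0$ for $n<0$. For smooth $Y$,
grading by codimension gives a commutative ring $\Omega^*(Y)$, and the
projection formula holds. We use four further properties. The first two
are part of the axioms of such a theory, and the last two are
\cite[Theorem 3.2.7]{LM} and \cite[\S 4.4, Theorem 4.4.7]{LM}.

\begin{enumerate}
\item[(BC)] \textit{Base change.} Let $f$ be projective and $g$ be
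  l.c.i., with the same target, and let one of them be smooth. Then
  $g^*f_*=f'_*g'^*$, where $f'$ and $g'$ are their base changes.

\item[(EH)] \textit{Extended homotopy.} If $E\to Y$ is a vector bundle
  of rank $r$, or a torsor under one, then the pull-back
  $\Omega_*(Y)\to\Omega_{*+r}(E)$ is an isomorphism.

\item[(LS)] \textit{Localization.} For $S\subseteq Y$ closed,
  $\Omega_*(S)\to\Omega_*(Y)\to\Omega_*(Y-S)\to 0$ is exact.

\item[(DF)] \textit{Generalized degree formula.} Choose a resolution of
  singularities $\widetilde Z\to Z$ for each integral closed
  $Z\subseteq Y$. The classes
  $[\widetilde Z\to Y]\in\Omega_{\dim Z}(Y)$ generate $\Omega_*(Y)$
  over $\LL$. If $f:Y'\to Y$ is a projective morphism of smooth
  irreducible schemes, generically finite of degree $d\geq 1$, then
  $f_*(1)-d$ is an $\LL$-linear combination of the classes with
  $Z\neq Y$.
\end{enumerate}

\subsubsection{}

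The next two lemmas are our only uses of (DF).

\begin{lemma}\label{open}
Let $E\to Y$ be a vector bundle of rank $r$ and let $S\subseteq E$ be
closed with $\dim S<r$. Then the pull-back
$\Omega_*(Y)\to\Omega_{*+r}(E-S)$ is an isomorphism.
\end{lemma}
\begin{proof}
By (DF), the $\LL$-module $\Omega_*(S)$ is generated in degrees $n<r$.
In those degrees $\Omega_n(E)\cong\Omega_{n-r}(Y)=0$. So
$\Omega_*(S)\to\Omega_*(E)$ is zero, and (LS) and (EH) give the result.
\end{proof}

\begin{lemma}\label{unit}
Let $f:Y'\to Y$ be as in {\rm (DF)}. Then $f_*(1)$ is a unit in
$\Omega^*(Y)[1/d]$, and $f^*$ is injective on this ring.
\end{lemma}
\begin{proof}
Classes of positive codimension are nilpotent, since $\Omega^n(Y)=0$
for $n>\dim Y$. Hence $f_*(1)-d$ is nilpotent. Finally
$f_*f^*y=f_*(1)\,y$.
\end{proof}

\subsection{Algebraic Groups and Quotients}

\subsubsection{}

Let $P\to Q$ be a principal $G$-bundle and $F$ a $G$-scheme. The
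associated bundle $P\times^G F\to Q$ exists and is quasi-projective
\cite[Proposition 7.1]{GIT}. It is \'etale locally a product with fiber
$F$. By descent, $P\times^G-$ preserves open embeddings, smooth
morphisms, projective morphisms and equivariant torsors under a finite
group, and it turns representations into vector bundles. For a closed
subgroup $H$ we have $P/H=P\times^G(G/H)$. The group $G$ is
\emph{special} if all principal $G$-bundles are Zariski locally trivial.

\subsubsection{}\label{reductive}

Suppose now that $G$ is connected and reductive, with a split maximal
torus $T$ and a Borel subgroup $B\supseteq T$. Let $N$ be the
normalizer of $T$, let $W=N/T$, and let $\ft\subseteq\fg$ be the Lie
algebras of $T$ and $G$. We recall two classical facts, with proofs.

\begin{lemma}\label{borel}
For every principal $G$-bundle $P\to Q$, pull-back along $P/T\to P/B$
is an isomorphism on $\Omega_*$.
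\end{lemma}
\begin{proof}
Removing the positive root subgroups one at a time, in order of
increasing height, gives subgroups
$B=B_0\supset B_1\supset\cdots\supset B_m=T$ such that $B_i$ acts on
$B_i/B_{i+1}\cong\A^1$ by affine transformations. So each
$P/B_{i+1}\to P/B_i$ is a torsor under a line bundle, and (EH) applies.
\end{proof}

Let $\ft^\circ\subseteq\ft$ be the complement of the root hyperplanes.
It has a $k$-point because $k$ is infinite. Let $G$ act on
$G/T\times\ft^\circ$ through the first factor, and let $W$ act on the
right by $(gT,\xi)\cdot nT=(gnT,\Ad(n)^{-1}\xi)$.

\begin{lemma}\label{cover}
The $G$-equivariant map
\[
  c:G/T\times\ft^\circ\longrightarrow\fg,\qquad
  (gT,\xi)\longmapsto\Ad(g)\xi,
\]
is a $W$-torsor over an open subset $\fg^\circ\subseteq\fg$.
\end{lemma}
\begin{proof}
We may assume $k$ is algebraically closed. For $\xi\in\ft^\circ$ the
operator $\mathrm{ad}(\xi)$ is zero on $\ft$ and invertible on the sum
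of the root spaces. So the differential of $c$ at $(T,\xi)$, which is
$(y,\eta)\mapsto[y,\xi]+\eta$, is bijective. By equivariance $c$ is
\'etale, and its image $\fg^\circ$ is open.

The map $c$ is $W$-invariant and $W$ acts freely. Suppose that
$\Ad(g)\xi=\Ad(g')\xi'$ with $\xi,\xi'\in\ft^\circ$. Both $\xi$ and
$\xi'$ have centralizer $\ft$ in $\fg$, so $g^{-1}g'$ normalizes $\ft$.
In characteristic zero this means $g^{-1}g'\in N$. Thus the fibers of
$c$ are the $W$-orbits. With $Y=G/T\times\ft^\circ$, the action map
$Y\times W\to Y\times_{\fg^\circ}Y$ is therefore \'etale and bijective,
hence an isomorphism.
\end{proof}

\section{Equivariant Algebraic Cobordism}\label{EAC}

In this section $G$ is any linear algebraic group.

\begin{definition}
A \emph{good system} for $G$ is a sequence of representations $V_i$
with nonempty invariant open subsets $U_i\subseteq V_i$ such that
\begin{enumerate}
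\item $U_i$ is a principal $G$-bundle over a quasi-projective scheme
  $U_i/G$;
\item $V_{i+1}=V_i\oplus C_i$ for a representation $C_i$, and
  $U_i\times C_i\subseteq U_{i+1}$;
\item $\codim_{V_i}(V_i-U_i)$ tends to infinity.
\end{enumerate}
\end{definition}

Good systems exist \cite[Remark 1.4]{Tot}, and the systems of
\cite{HML} satisfy these conditions. For a $G$-scheme $X$, the
projection $X\times U_i\to X\times^G U_i$ is a principal $G$-bundle,
whose base is smooth if $X$ is. The map
$X\times^GU_i\to X\times^GU_{i+1}$ is the zero section of a vector
bundle followed by an open embedding, so it is l.c.i. We put
\[
  \Omega^G_*(X)_R=\varprojlim_i\Omega_*(X\times^GU_i)_R ,
\]
omit $R$ when $R=\Z$, and write $\Omega_G^*(X)_R$ when $X$ is smooth.
One can also take the limit one degree at a time. All maps below are
homogeneous, so our results hold for that version too.

\begin{theorem}\label{welldef}
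For every $G$-scheme $X$, the group $\Omega^G_*(X)_R$ is independent of
the good system, up to canonical isomorphism.
\end{theorem}
\begin{proof}
Given good systems $(V_i,U_i)$ and $(V'_j,U'_j)$, put
\[
  Y_i=X\times^GU_i,\qquad Y'_j=X\times^GU'_j,\qquad
  Y_{ij}=X\times^G(U_i\times U'_j).
\]
Then $Y_{ij}$ is open in the vector bundle
$X\times^G(U_i\times V'_j)$ over $Y_i$, which has rank $\dim V'_j$. Its
complement has dimension $\dim Y_i+\dim(V'_j-U'_j)$, and for fixed $i$
and large $j$ this is less than the rank. By Lemma \ref{open},
pull-back identifies $\Omega_*(Y_i)_R$ with
$\varprojlim_j\Omega_*(Y_{ij})_R$. The same holds with the two systems
exchanged, and so the projections give
\[
  \varprojlim_i\Omega_*(Y_i)_R\;\cong\;
  \varprojlim_{i,j}\Omega_*(Y_{ij})_R\;\cong\;
  \varprojlim_j\Omega_*(Y'_j)_R. \qedhere
\]
\end{proof}

\section{Reduction to a Torus Action}\label{torus}

We return to the notation of \S\ref{reductive}. A good system for $G$
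is also one for $T$, and by Theorem \ref{welldef} it may be used to
compute $\Omega^*_T(X)$. The group $W$ acts on each $X\times^TU_i$ over
$X\times^GU_i$. In the limit we get the action of $W$ on
$\Omega^*_T(X)$ and the restriction map $\res_{G,T}$, whose image is
invariant.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group with a split maximal torus $T$,
and let $X$ be a smooth $G$-scheme. If $R\subseteq\Q$ is a subring
containing $1/|W|$, for instance $R=\Q$, then
\[
  \res_{G,T}:\Omega^*_G(X)_R\longrightarrow\Omega^*_T(X)_R^W
\]
is an isomorphism of $\Omega^*(k)_R$-algebras. If $G$ is special, then
$\res_{G,T}:\Omega^*_G(X)\to\Omega^*_T(X)^W$ is injective.
\end{theorem}
\begin{proof}
Apply the proposition below to $P=X\times U_i$. Over $R$ an invariant
class $x$ equals $|W|^{-1}\sum_w w^*x$. So
$\Omega^*(X\times^GU_i)_R\to\Omega^*(X\times^TU_i)^W_R$ is bijective
for each $i$, and for special $G$ the integral map is injective.
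Inverse limits preserve injections and commute with taking invariants.
\end{proof}

\begin{proposition}\label{bundle}
Let $P\to Q$ be a principal $G$-bundle with $Q$ smooth, and let
$\rho:P/T\to Q$ be the projection.
\begin{enumerate}
\item For every $x\in\Omega^*(P/T)$, the class $\sum_{w\in W}w^*x$ lies
  in the image of $\rho^*$.
\item The map $\rho^*$ is injective after inverting $|W|$. If $G$ is
  special, it is injective integrally.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E^\circ=P\times^G\fg^\circ$, an open subset of the vector bundle
$P\times^G\fg$ over $Q$. Applying $P\times^G-$ to Lemma \ref{cover}
gives a commutative square
\[
\begin{CD}
  P/T\times\ft^\circ @>{\nu}>> E^\circ\\
  @V{q}VV @VV{\pi}V\\
  P/T @>{\rho}>> Q
\end{CD}
\]
in which $\nu$ is a $W$-torsor and the projection $q$ is
$W$-equivariant.

\smallskip
(1) The fiber product of $\nu$ with itself is a disjoint union of
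copies of its source indexed by $W$, so (BC) gives
$\nu^*\nu_*=\sum_w w^*$. By (EH) and (LS) the map $\pi^*$ is
surjective. Choose $y\in\Omega^*(Q)$ with $\pi^*y=\nu_*q^*x$. Then
\[
  q^*\rho^*y=\nu^*\pi^*y=\nu^*\nu_*q^*x=q^*\sum_{w\in W}w^*x .
\]
A $k$-point of $\ft^\circ$ gives a section of $q$, so $q^*$ is
injective. Hence $\rho^*y=\sum_w w^*x$.

\smallskip
(2) We may assume that $Q$ is irreducible, with function field $K$. The
generic fiber of $\pi$ is a nonempty open subset of a vector space over
the infinite field $K$, so it has a $K$-point. The fiber of $\nu$ over
this point is a $W$-torsor over $K$, and so has a point of degree
dividing $|W|$. Its image in the generic fiber of $P/B\to Q$ is a
closed point whose degree $d$ also divides $|W|$. If $G$ is special,
then $P$ is trivial over $K$, and we take instead a point of degree
$d=1$.

Let $Z\to P/B$ be a resolution of singularities of the closure of the
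chosen point. The composite $f:Z\to Q$ is projective and generically
finite of degree $d$. By Lemma \ref{unit}, $f^*$ is injective on
$\Omega^*(Q)[1/d]$. Since $f$ factors through $P/B$, so is the
pull-back to $P/B$. By Lemma \ref{borel}, so is $\rho^*$.
\end{proof}

\begin{remark}\label{singular}
Theorem \ref{main} holds for singular $X$ as well, as a statement about
the $\LL$-modules $\Omega^G_*(X)$ and $\Omega^T_*(X)$. The proof of
Proposition \ref{bundle}(1) is unchanged, since it only pulls back
along smooth morphisms and their sections.

For injectivity, put $M=U_i/G$ and $Q=X\times^GU_i$. Let
$p:U_i/B\to M$ be the projection and $p_X:X\times^BU_i\to Q$ its base
change. As $M$ is smooth, the graph $\gamma:Q\to M\times Q$ is a
regular embedding, and $u\cdot y=\gamma^*(u\times y)$ makes
$\Omega_*(Q)$ an $\Omega^*(M)$-module. In the same way
$\Omega_*(X\times^BU_i)$ is an $\Omega^*(U_i/B)$-module. The proof of
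Proposition \ref{bundle}(2) for the bundle $U_i\to M$ gives a class
$z=[Z\to U_i/B]$ such that $p_*z$ is a unit in $\Omega^*(M)[1/d]$. Here
$d$ divides $|W|$, and $d=1$ if $G$ is special. Applying (BC) to
$p\times\mathrm{id}_Q$ and $\gamma$ yields
\[
  (p_*z)\cdot y=p_{X*}(z\cdot p_X^*y).
\]
Thus $p_X^*$ is injective on $\Omega_*(Q)[1/d]$, and Lemma \ref{borel}
finishes the proof.
\end{remark}

\end{document}
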